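\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{New Bounds for Packing and Covering Triangles in Tripartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu(G)$ be the largest number of edge-disjoint triangles in a graph $G$, and let $\tau(G)$ be the smallest number of edges meeting all triangles. Haxell and Kohayakawa showed that $\tau/\nu$ is bounded away from $2$ for tripartite graphs, and Szestopalow lowered their bound to $28/15$. We prove that $\tau \leq \frac{11}{6}\nu$ for every tripartite graph, and we construct tripartite graphs in which $\tau/\nu$ exceeds any given constant below $3/2$. The construction determines the best constant, namely $3/2$, in both the fractional and the dense versions of the problem.
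\end{abstract}

\section{Introduction}

For the edges of a bipartite graph, packing and covering are in perfect agreement. We write $\mu(F)$ for the size of a largest matching in a graph or hypergraph $F$.

\begin{thm}[K\"onig's Theorem]
Every bipartite graph $F$ has a vertex cover of size $\mu(F)$.
\end{thm}

This paper concerns the corresponding question one dimension higher, for the triangles of a tripartite graph. A \emph{triangle system} is a set $\cT \subseteq X \times Y \times Z$, where $X$, $Y$ and $Z$ are disjoint finite sets. Its members are called \emph{triangles}, and the \emph{sides} of the triangle $xyz$ are the pairs $xy$, $xz$ and $yz$. A \emph{packing} is a set of triangles no two of which share a side, and a \emph{cover} is a set of pairs containing a side of every triangle. A \emph{fractional cover} assigns non-negative numbers to the pairs so that the sides of each triangle receive at least $1$ in total. We denote the maximum size of a packing by $\nu(\cT)$, the minimum size of a cover by $\tau(\cT)$, and the minimum total of a fractional cover by $\tau^*(\cT)$. Thus $\nu \leq \tau^* \leq \tau$. For a graph $G$, the symbols $\nu(G)$, $\tau^*(G)$ and $\tau(G)$ refer in the same way to the set of all triangles of $G$.

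Tuza~\cite{tuza} conjectured that $\tau(G) \leq 2\nu(G)$ for every graph. Haxell~\cite{haxell} proved this with $\frac{66}{23}$ in place of $2$, and the constant has recently been reduced to $\frac{8}{3}$~\cite{eightthirds}. For tripartite graphs, Haxell and Kohayakawa~\cite{HK} showed in 1998 that more than the conjecture is true: they proved that $\tau(G) \leq 1.956\,\nu(G)$. The best constant for this class has been unknown since then. The strongest previous upper bound is the following~\cite[Theorem 4.1.5]{szestopalow}.

\begin{thm}[Szestopalow]
If $G$ is a tripartite graph, then $\tau(G) \leq \frac{28}{15}\nu(G)$.
\end{thm}

Better bounds are known under additional hypotheses, for instance when two of the three bipartite graphs making up $G$ are complete~\cite{ADB}, or when $G$ has $n$ vertices and more than $\frac{33}{112}n^2$ edges~\cite{CG}. Aharoni and Zerbib~\cite{AZ} studied the problem for arbitrary triangle systems. They gave a system with $\tau = 4$ and $\nu = 3$, and noted that they knew of none with ratio greater than $\frac{4}{3}$.

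We improve the bounds on both sides.

\begin{thm} \label{thm:upper}
Every triangle system $\cT$ satisfies $\tau(\cT) \leq \frac{11}{6}\nu(\cT)$. In particular, $\tau(G) \leq \frac{11}{6}\nu(G)$ for every tripartite graph $G$.
\end{thm}

\begin{thm} \label{thm:lower}
For every $c$ with $0 < c < \frac{3}{2}$ there is a tripartite graph $G$ such that $\tau(G) > c\,\tau^*(G) \geq c\,\nu(G)$.
\end{thm}

These theorems do not determine the best constant for all tripartite graphs, which we now know to lie between $\frac{3}{2}$ and $\frac{11}{6}$. However, Theorem~\ref{thm:lower} matches known upper bounds in two versions of the problem, and so settles them.

\begin{cor} \label{cor:exact}
\begin{enumerate}
\item The least $c$ such that $\tau(G) \leq c\,\tau^*(G)$ for all tripartite graphs $G$ is $\frac{3}{2}$.
\item The least $c$ such that $\tau(G) \leq c\,\nu(G) + o(n^2)$ for all tripartite graphs $G$ on $n$ vertices is $\frac{3}{2}$.
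\end{enumerate}
\end{cor}

The second part is a tripartite counterpart of the theorem of Baron and Kahn~\cite{BK} that the constant $2$ in Tuza's conjecture is asymptotically tight for dense graphs.

The proof of Theorem~\ref{thm:upper} works with two packings at once. The initial pair comes from Hall's Theorem for hypergraphs, which is recalled in Section~\ref{sec:tools} along with the other known results we use. In Section~\ref{sec:augment} we show that a packing with many replaceable triangles can be enlarged using few new sides of two of the three kinds. In Section~\ref{sec:pairs} we show that a suitable pair of packings has many replaceable triangles, and we combine the resulting linear inequalities to prove Theorem~\ref{thm:upper}. Section~\ref{sec:lower} gives the construction for Theorem~\ref{thm:lower} and ends with a conjecture.

\section{Tools} \label{sec:tools}

We call $xy$, $xz$ and $yz$ the \emph{$A$-side}, the \emph{$B$-side} and the \emph{$C$-side} of the triangle $xyz$. For a set $M$ of triangles, $A(M)$, $B(M)$ and $C(M)$ denote the sets of sides of each kind that occur in $M$.

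\begin{defn}
Let $\cH$ be a $3$-partite $3$-uniform hypergraph (a $3$-partite \emph{$3$-graph}) with vertex classes $V_1$, $V_2$, $V_3$, and let $S \subseteq V_1$. The \emph{link} $\lk S$ is the bipartite graph on $V_2 \cup V_3$ in which $bc$ is an edge whenever $abc \in E(\cH)$ for some $a \in S$.
\end{defn}

We use the theorem of Aharoni and Haxell~\cite{AH} in its deficiency form, given by Aharoni~\cite{aharoni}. Its proof is topological, but we need only the statement.

\begin{thm}[Hall's Theorem for Hypergraphs] \label{thm:hall}
Let $\cH$ be a $3$-partite $3$-graph with vertex classes $V_1$, $V_2$, $V_3$, and let $d \geq 0$ be an integer. If $\mu(\lk S) \geq 2(\abs{S} - d)$ for every $S \subseteq V_1$, then $\mu(\cH) \geq \abs{V_1} - d$.
\end{thm}

The next lemma, and the idea of applying it to triangle packings, are to our knowledge due to Szestopalow~\cite{szestopalow}. We include a short proof.

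\begin{lem} \label{lem:pair}
Every triangle system $\cT$ has packings $M_1$ and $M_2$ such that $A(M_1) \cap A(M_2) = \emptyset$ and $\abs{M_1} + \abs{M_2} = \tau(\cT)$.
\end{lem}

\begin{proof}
Let $\cH$ have vertex classes $A(\cT)$, $B(\cT) \times \{1, 2\}$ and $C(\cT) \times \{1, 2\}$, and an edge $\{xy, (xz, i), (yz, i)\}$ for each $xyz \in \cT$ and $i \in \{1, 2\}$. Put $d = \abs{A(\cT)} - \tau(\cT) \geq 0$.

For $S \subseteq A(\cT)$, let $F_S$ be the bipartite graph joining $xz$ to $yz$ whenever $xyz \in \cT$ and $xy \in S$. A vertex cover of $F_S$ together with $A(\cT) \setminus S$ is a cover of $\cT$, so $\mu(F_S) \geq \abs{S} - d$ by K\"onig's Theorem. Since $\lk S$ consists of two disjoint copies of $F_S$, Theorem~\ref{thm:hall} gives a matching of size $\tau(\cT)$ in $\cH$. Its edges with index $i$ form $M_i$.
\end{proof}

We also need the standard way of building a cover from K\"onig's Theorem one vertex at a time (see~\cite{AZ, HK}). For $x \in X$, let $\cT_x$ be the bipartite graph on $Y \cup Z$ with edge set $\{yz : xyz \in \cT\}$.

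\begin{lem} \label{lem:konig}
For every set $D$ of $C$-sides,
\[
	\tau(\cT) \leq \abs{D} + \sum_{x \in X} \mu(\cT_x - D).
\]
\end{lem}

\begin{proof}
Take $D$, and for each $x \in X$ take the pairs $xv$, where $v$ runs through a minimum vertex cover of $\cT_x - D$.
\end{proof}

The last two results are used only for Corollary~\ref{cor:exact}. For a hypergraph, $\tau$ and $\tau^*$ denote the vertex cover number and its fractional relaxation. This agrees with our notation for a triangle system if we regard its sides as the vertices of a $3$-partite $3$-graph.

\begin{thm}[Lov\'asz~\cite{lovasz}] \label{thm:lovasz}
Every $3$-partite $3$-graph $\cH$ satisfies $\tau(\cH) \leq \frac{3}{2}\tau^*(\cH)$.
\end{thm}

\begin{thm}[Haxell and R\"odl~\cite{HR}] \label{thm:HR}
Every graph $G$ on $n$ vertices satisfies $\tau^*(G) \leq \nu(G) + o(n^2)$.
\end{thm}

\section{Cheap Augmentations of a Packing} \label{sec:augment}

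Throughout this section, $M$ is a packing in a triangle system $\cT$.

A triangle $xyz \in M$ is \emph{movable} if there is a triangle $x'yz \in \cT$ with $x'y \notin A(M)$ and $x'z \notin B(M)$. We call $x'yz$ a \emph{replacement} for $xyz$. Note that $x' \neq x$. The set of movable triangles of $M$ is denoted by $R(M)$.

The \emph{cost} of another packing $M'$, relative to $M$, is
\[
	\abs{A(M') \setminus A(M)} + \abs{B(M') \setminus B(M)}.
\]
New $C$-sides cost nothing, which will allow us to use alternating paths of any length. We say that $M'$ is a \emph{$k$-augmentation} of $M$ if $\abs{M'} > \abs{M}$ and the cost of $M'$ is at most $k(\abs{M'} - \abs{M})$.

The result of this section is that a packing without cheap augmentations has few movable triangles.

\begin{thm} \label{thm:movable}
\begin{enumerate}
\item If $M$ has no $4$-augmentation, then $\abs{R(M)} \leq 2\abs{M} - \tau(\cT)$.
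\item If $M$ has no $3$-augmentation, then $\abs{R(M)} \leq 4\abs{M} - 2\tau(\cT)$.
\end{enumerate}
\end{thm}

We deduce it from a statement about a single vertex. For $x \in X$, let
\[
	M_x = \{yz : xyz \in M\}, \qquad R_x = \{yz : xyz \in R(M)\}.
\]
Then $R_x \subseteq M_x$, and both are matchings in $\cT_x$. Put
\[
	g_x = \mu(\cT_x - C(M)) - \abs{M_x} + \abs{R_x}.
\]

\begin{lem} \label{lem:local}
Let $x \in X$. If $M$ has no $4$-augmentation, then $g_x \leq 0$. If $M$ has no $3$-augmentation, then $g_x \leq \frac{1}{2}\abs{R_x}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:movable} from Lemma~\ref{lem:local}]
Lemma~\ref{lem:konig} with $D = C(M)$ gives
\[
	\tau(\cT) \leq \abs{M} + \sum_{x \in X} \left(g_x + \abs{M_x} - \abs{R_x}\right) = 2\abs{M} - \abs{R(M)} + \sum_{x \in X} g_x.
\]
The last sum is at most $0$ in the first case and at most $\frac{1}{2}\abs{R(M)}$ in the second.
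\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We may assume that $g_x > 0$. Let $N = M_x \setminus R_x$, and let $Q$ be a maximum matching of $\cT_x - C(M)$. Since $\abs{Q} = \abs{N} + g_x$, at least $g_x$ components of $N \cup Q$ are $N$-augmenting paths. Fix $g_x$ of them. Their interior vertices are covered by $N$, so an edge of $R_x$ can meet one of these paths only at an end.

\begin{claim}
Take any $j$ of these paths. Suppose that they meet exactly $r$ edges of $R_x$, and that exactly $e$ of their $2j$ ends lie in no edge of $R_x$. Then there is a packing of size $\abs{M} + j$ and cost at most $2r + e$.
\end{claim}

\begin{proof}
Let $N'$ be the matching obtained by augmenting $N$ along the $j$ paths, and let $R'$ be the set of the $r$ edges of $R_x$ that they meet. Form $M'$ from $M$ as follows. Delete all triangles containing $x$, add $xyz$ for every $yz \in N' \cup (R_x \setminus R')$, and add one replacement for $xyz$ for every $yz \in R'$.

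The triangles of $M'$ have distinct $C$-sides, because each side in $C(M)$ is used at most once and the other $C$-sides are distinct edges of $Q$. In particular, $\abs{M'} = \abs{M} + j$. The triangles of $M'$ containing $x$ have distinct $A$-sides and $B$-sides, because $N' \cup (R_x \setminus R')$ is a matching. The $A$-side and $B$-side of a replacement do not contain $x$ and do not occur in $M$, so they could be shared only with another replacement. But two replacements have different vertices in $Y$ and different vertices in $Z$, since $R'$ is a matching. Hence $M'$ is a packing.

Each replacement contributes $2$ to the cost. Any other new $A$-side or $B$-side is a pair $xv$, where $v$ is covered by $N'$ but not by $M_x$, and there are $e$ such vertices.
\end{proof}

For a single path we have $r + e \leq 2$, so the claim gives a $4$-augmentation. This proves the first statement.

Now suppose that $M$ has no $3$-augmentation. A path meeting at most one edge of $R_x$ would have $2r + e \leq 3$. Therefore the ends of each path lie in two different edges of $R_x$. If two paths met a common edge of $R_x$, then for these two we would have $j = 2$, $r \leq 3$ and $e = 0$, and the claim would again give a $3$-augmentation. Thus the paths meet $2g_x$ different edges of $R_x$, as required.
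\end{proof}

\section{Pairs of Packings} \label{sec:pairs}

In this section we prove Theorem~\ref{thm:upper}. We fix a triangle system $\cT$ and abbreviate $\tau(\cT)$ and $\nu(\cT)$ to $\tau$ and $\nu$.

The \emph{size} of a pair $(M_1, M_2)$ of packings, not necessarily disjoint, is $s = \abs{M_1} + \abs{M_2}$. Its \emph{weight} is
\[
	w = \abs{A(M_1) \cap A(M_2)} + \min\left(\abs{B(M_1) \cup B(M_2)}, \abs{C(M_1) \cup C(M_2)}\right).
\]
For $k \in \{3, 4\}$, let $\Theta_k$ be the maximum of $ks - w$ over all pairs of packings. We first relate these two numbers to $\nu$, and then bound them from below.

\begin{lem} \label{lem:theta}
We have
\begin{align}
	12\nu &\geq 3\tau + \Theta_4, \label{eq:four}\\
	7\Theta_4 &\geq 5\tau + 8\Theta_3. \label{eq:three}
\end{align}
\end{lem}

\begin{proof}
Let $k \in \{3, 4\}$. Among the pairs with $ks - w = \Theta_k$, choose one, $(M_1, M_2)$, with $s$ as large as possible. Exchanging the roles of $X$ and $Y$ exchanges the $B$-sides with the $C$-sides and preserves the $A$-sides. So we may assume that
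\[
	w = \abs{A(M_1) \cap A(M_2)} + \abs{B(M_1) \cup B(M_2)}.
\]
Replacing $M_i$ by another packing raises $w$ by at most the cost of that packing. Hence a $k$-augmentation of $M_i$ would increase $s$ without decreasing $ks - w$, and so neither $M_1$ nor $M_2$ has a $k$-augmentation. Adding a single triangle has cost $2$, so both packings are maximal.

We show that
\[
	\big(A(M_1) \cap A(M_2)\big) \cup B(M_1) \cup B(M_2) \cup C(R(M_1)) \cup C(R(M_2))
\]
is a cover. Suppose that $xyz \in \cT$ has $xy \notin A(M_1) \cap A(M_2)$ and $xz \notin B(M_1) \cup B(M_2)$. Choose $i$ with $xy \notin A(M_i)$. By maximality, some triangle of $M_i$ has the side $yz$, and $xyz$ is a replacement for it. Thus $yz \in C(R(M_i))$. It follows that
\begin{equation} \label{eq:cover}
	\tau \leq w + \abs{R(M_1)} + \abs{R(M_2)}.
\end{equation}

If $k = 4$, then \eqref{eq:cover} and Theorem~\ref{thm:movable} give $\tau \leq w + 2s - 2\tau$. Hence
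\[
	3\tau \leq w + 2s = 6s - \Theta_4 \leq 12\nu - \Theta_4,
\]
which is \eqref{eq:four}.

If $k = 3$, they give $\tau \leq w + 4s - 4\tau$, so $5\tau \leq w + 4s = 7s - \Theta_3$. The same pair shows that $\Theta_4 \geq 4s - w = \Theta_3 + s$. Therefore $7\Theta_4 \geq 7\Theta_3 + 7s \geq 8\Theta_3 + 5\tau$, which is \eqref{eq:three}.
\end{proof}

The pair given by Lemma~\ref{lem:pair} has size $\tau$. If its two packings use the same $B$-sides and the same $C$-sides, then its weight is only $\frac{\tau}{2}$. In general the weight may be larger, but then there is room to add further triangles to the pair.

\begin{lem} \label{lem:start}
Let $\alpha > 0$. Suppose that $\nu < \tau$, and that $\nu(\cT') \geq \alpha\tau(\cT')$ for every proper subset $\cT'$ of $\cT$. Then there is a number $p$ such that
\[
	\Theta_k \geq \left(k - \frac{1}{2}\right)\tau + \left(\frac{2k - 3}{4}\,\alpha - \frac{1}{2}\right)p
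\]
holds for both $k = 3$ and $k = 4$.
\end{lem}

\begin{proof}
Let $P$ be the union of the two packings in Lemma~\ref{lem:pair}. Then $P$ consists of $\tau$ triangles with distinct $A$-sides, and every other side lies in at most two of them. Let $I$ be the set of sides that lie in exactly two, and put $p = \tau - \abs{I}$. Then
\begin{equation} \label{eq:touched}
	\abs{B(P)} + \abs{C(P)} = 2\tau - \abs{I} = \tau + p.
\end{equation}
Let $\cT'$ consist of the triangles of $\cT$ with no side in $I$, so that $\tau(\cT') \geq p$. Since $\nu < \tau$, the set $P$ is not a packing. Hence $I \neq \emptyset$ and $\cT' \neq \cT$. By assumption, $\cT'$ has a packing $N$ with $\abs{N} \geq \alpha p$. For $f \in N$, let $u(f) \in \{0, 1, 2\}$ count how many of the $B$-side and $C$-side of $f$ do not occur in $P$.

Let $\Gamma$ be the bipartite multigraph on $B(\cT) \cup C(\cT)$ that has one edge for each member of $P$ and one for each member of $N$, joining its $B$-side to its $C$-side. A triangle in both $P$ and $N$ gives two parallel edges. Since $N$ is a packing that avoids $I$, the maximum degree of $\Gamma$ is at most $2$. So every component containing an edge is a path or an even cycle, and has exactly two proper edge-colourings with colours $1$ and $2$.

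For each component containing an edge from $P$, choose one of its two colourings uniformly at random, independently of the others. The edges still uncoloured are those $f \in N$ with $u(f) = 2$, and each of them forms a component by itself. At most one member of $P$ has the same $A$-side as such an $f$. We give $f$ the colour opposite to that member, or colour $1$ if there is none.

Now discard each $f \in N$ for which some member of $P$ has both the same $A$-side and the same colour. Let $N'$ be the set of the remaining members of $N$. Then the members of $P$ and $N'$ with colour $i$ form a packing $M_i$.

\begin{claim}
Each $f \in N$ belongs to $N'$ with probability at least $\frac{1}{2}$, and with probability $1$ if $u(f) = 2$.
\end{claim}

\begin{proof}
The second statement holds by construction. Let $f = xyz$ with $u(f) \leq 1$, so that the component of $f$ was coloured at random. We may assume that $P$ has a member $f' = xyz'$. If $z' = z$, then $f$ and $f'$ are parallel edges of $\Gamma$, and their colours always differ. If $z' \neq z$, then they lie in different components, because all the sides in one component contain the same vertex of $Z$. In this case their colours differ with probability $\frac{1}{2}$.
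\end{proof}

The pair $(M_1, M_2)$ has size $s = \tau + \abs{N'}$, and every side in $A(M_1) \cap A(M_2)$ belongs to a member of $N'$. Bounding the minimum in the definition of $w$ by the average, and using \eqref{eq:touched}, we obtain
\[
	w \leq \abs{N'} + \frac{1}{2}\Big(\tau + p + \sum_{f \in N'} u(f)\Big).
\]
Consequently
\[
	\Theta_k \geq ks - w \geq \left(k - \frac{1}{2}\right)\tau - \frac{p}{2} + \sum_{f \in N'} \left(k - 1 - \frac{u(f)}{2}\right).
\]
By the claim, the expected contribution of $f \in N$ to the last sum is at least $\frac{1}{2}(k - \frac{3}{2})$ if $u(f) \leq 1$, and equals $k - 2$ if $u(f) = 2$. Both are at least $\frac{2k - 3}{4}$. Taking expectations and using $\abs{N} \geq \alpha p$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We prove that $\nu \geq \frac{6}{11}\tau$ by induction on $\abs{\cT}$. This is clear if $\nu = \tau$, which includes the empty system. Otherwise Lemma~\ref{lem:start} applies with $\alpha = \frac{6}{11}$, and gives a number $p$ with
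\[
	\Theta_3 \geq \frac{5}{2}\tau - \frac{1}{11}p \qquad \text{and} \qquad \Theta_4 \geq \frac{7}{2}\tau + \frac{2}{11}p.
\]
Hence $2\Theta_3 + \Theta_4 \geq \frac{17}{2}\tau$. By \eqref{eq:three},
\[
	11\Theta_4 \geq 5\tau + 4(2\Theta_3 + \Theta_4) \geq 39\tau.
\]
Now \eqref{eq:four} gives $12\nu \geq 3\tau + \frac{39}{11}\tau = \frac{72}{11}\tau$, which completes the induction.
\end{proof}

\section{Tripartite Graphs with Large Ratio} \label{sec:lower}

Aharoni, Holzman and Krivelevich~\cite{AHK} showed that the constant in Theorem~\ref{thm:lovasz} is best possible. This does not by itself give examples for our problem, since the $3$-graphs that arise from triangles are very special. For instance, two of their edges never share two vertices. We prove that, nevertheless, any gap between $\tau$ and $\tau^*$ in a $3$-partite $3$-graph can be reproduced by a tripartite graph.

\begin{thm} \label{thm:transfer}
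Let $\cH$ be a $3$-partite $3$-graph with at least one edge, and let $\varepsilon > 0$. There are a tripartite graph $G$ and a number $\lambda > 0$ such that
\[
	\tau(G) \geq (\tau(\cH) - \varepsilon)\lambda \qquad \text{and} \qquad \tau^*(G) \leq (\tau^*(\cH) + \varepsilon)\lambda.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:lower} from Theorem~\ref{thm:transfer}]
We use a variant of the example in~\cite{AHK}. Let each vertex class of $\cH$ consist of $3k + 1$ vertices of value $0$ and one vertex of each value $1, \dots, 2k$. Three vertices from different classes form an edge if their values sum to at least $3k$. Dividing the values by $3k$ gives a fractional cover, so $\tau^*(\cH) \leq 2k + 1$.

Suppose that $\cH$ had a cover with at most $3k$ vertices. It would miss a vertex in each class. Let $i_1$, $i_2$, $i_3$ be the largest values missed in the three classes. Then $i_1 + i_2 + i_3 \leq 3k - 1$, so the cover would have at least $6k - (i_1 + i_2 + i_3) \geq 3k + 1$ vertices, a contradiction. Thus $\tau(\cH) \geq 3k + 1$. Now apply Theorem~\ref{thm:transfer} with $\varepsilon = 1$ and $k$ large.
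\end{proof}

We will construct a graph with edge weights and then remove the weights by a standard blow-up argument. In a weighted graph, the weight of a cover is the total weight of its edges. The weight of a fractional cover is defined in the same way, with each edge counted in proportion to the number assigned to it.

\begin{lem} \label{lem:blowup}
Let $G$ be obtained from a tripartite graph $G_0$ by replacing each vertex $v$ by $r(v) \geq 1$ independent copies, and each edge by a complete bipartite graph. Give each edge $uv$ of $G_0$ the weight $r(u)r(v)$. Then $\tau(G)$ is at least the minimum weight of a cover of $G_0$, and $\tau^*(G)$ is at most the minimum weight of a fractional cover of $G_0$.
\end{lem}

\begin{proof}
Choose one copy of each vertex uniformly and independently. A minimum cover of $G$ restricts to a cover of the resulting copy of $G_0$, and the expected weight of this cover is $\tau(G)$. For the second statement, assign to each edge of $G$ the number assigned to the corresponding edge of $G_0$.
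\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $V_1$, $V_2$, $V_3$ be the vertex classes of $\cH$. We use the elements of $V_1$ and one extra symbol $*$ as colours, and we let $q = \abs{V_1} + 1$. For $b \in V_2$ and $c \in V_3$, put
\[
	D(b, c) = \{a \in V_1 : abc \in E(\cH)\} \cup \{*\} \qquad \text{and} \qquad p_{bc} = \frac{\abs{D(b, c)}}{q} > 0.
\]
Fix a positive integer $m$ with $(\abs{V_2} + \abs{V_3})\sqrt{q/m} \leq \frac{\varepsilon}{2}$. Let $X$ and $Y$ be disjoint sets of size $n$. All asymptotic notation refers to $n \to \infty$ with $\cH$ and $m$ fixed, and is uniform in all other choices.

Fix a colouring $\chi$ of $X \times Y$ with the following two properties. A uniformly random colouring has both with high probability, by Chernoff's inequality and the union bound.
\begin{enumerate}
\renewcommand{\labelenumi}{(Q\arabic{enumi})}
\item For all $X' \subseteq X$ and $Y' \subseteq Y$, each colour occurs $\abs{X'}\abs{Y'}/q + o(n^2)$ times in $X' \times Y'$.
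\item Given $\ell \leq m(\abs{V_2} + \abs{V_3})$ distinct vertices in one of $X$ and $Y$, and a colour for each, the other set has $(1 + o(1))q^{-\ell}n$ vertices joined to them in these colours.
\end{enumerate}

Call the elements of $V_2 \times \{1, \dots, m\}$ \emph{left slots} and those of $V_3 \times \{1, \dots, m\}$ \emph{right slots}. A \emph{frame} is an injective map $z$ that sends left slots to $X$ and right slots to $Y$, and satisfies
\begin{equation} \label{eq:frame}
	\chi(z(u), z(v)) \in D(b, c)
\end{equation}
for every left slot $u = (b, i)$ and right slot $v = (c, j)$. Let $Z$ be the set of all frames.

We can count frames by filling the slots one at a time in any order. By (Q2), the number of choices for a slot is $(1 + o(1))n$ times the product of the numbers $p_{bc}$ over the opposite slots already filled. In particular $Z \neq \emptyset$ for large $n$. Suppose that we prescribe distinct values for $\ell$ slots, subject to \eqref{eq:frame}. Filling these slots first, we see that a uniformly random frame takes the prescribed values with probability
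\begin{equation} \label{eq:marginal}
	(1 + o(1))\,n^{-\ell} \prod p_{bc}^{-1},
\end{equation}
where the product is over the pairs consisting of a prescribed left slot $(b, i)$ and a prescribed right slot $(c, j)$.

Define a tripartite graph $G_0$ on $X \cup Y \cup Z$, with edges labelled by vertices of $\cH$, as follows. A pair $xy \in X \times Y$ is an edge if $\chi(x, y) \neq *$. It has label $\chi(x, y)$ and weight $q/n^2$. Each frame $z$ is joined to every vertex in its image. The edge from $z$ to $z(b, i)$ has label $b$, the edge from $z$ to $z(c, j)$ has label $c$, and all these edges have weight $1/(m\abs{Z})$.

By \eqref{eq:frame}, the labels on any triangle of $G_0$ form an edge of $\cH$. Also, the edges with any given label have total weight $1 + o(1)$, by (Q1) for labels in $V_1$ and by definition for the others. So an optimal fractional cover of $\cH$ gives a fractional cover of $G_0$ of weight $\tau^*(\cH) + o(1)$.

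We now bound the weight of an arbitrary cover $K$ of $G_0$ from below. Let $K_0$ be the set of its edges between $X$ and $Y$, and let $\kappa = q\abs{K_0}/n^2$ be their weight. Let $F$ be the bipartite graph with classes $V_2 \times X$ and $V_3 \times Y$ in which $(b, x)$ is adjacent to $(c, y)$ if $\chi(x, y) \in D(b, c) \setminus \{*\}$ and $xy \notin K_0$.

\begin{claim}
There is a function $g \colon E(F) \to [0, q/n]$ whose sum over the edges at any vertex is at most $1$, and whose total $\abs{g}$ is at least $(\tau(\cH) - \kappa - o(1))n$.
\end{claim}

\begin{proof}
By the max-flow min-cut theorem, it suffices to show that every $S \subseteq V(F)$ satisfies
\begin{equation} \label{eq:cut}
	\abs{S} + \frac{q}{n}\abs{E(F - S)} \geq (\tau(\cH) - \kappa - o(1))n.
\end{equation}
For $x \in X$ and $y \in Y$, let $S_x = \{b : (b, x) \in S\}$ and $S_y = \{c : (c, y) \in S\}$. Let $S_{xy}$ be the set of those $a \in V_1$ for which $abc \in E(\cH)$ for some $b \notin S_x$ and $c \notin S_y$. Then $S_x \cup S_y \cup S_{xy}$ is a cover of $\cH$. Summing over all pairs gives
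\[
	n\abs{S} + \sum_{x, y} \abs{S_{xy}} \geq \tau(\cH)n^2.
\]
Partition $X$ according to $S_x$, and $Y$ according to $S_y$. This divides $X \times Y$ into at most $2^{\abs{V_2} + \abs{V_3}}$ rectangles, on each of which $S_{xy}$ is constant. So by (Q1), the number of pairs with $\chi(x, y) \in S_{xy}$ is $\frac{1}{q}\sum_{x, y}\abs{S_{xy}} + o(n^2)$. Each such pair outside $K_0$ gives an edge of $F - S$, and different pairs give different edges. Hence
\[
	q\abs{E(F - S)} \geq \tau(\cH)n^2 - n\abs{S} - \kappa n^2 - o(n^2),
\]
which is \eqref{eq:cut}.
\end{proof}

Extend $g$ by zero to non-adjacent pairs, and let $z$ be a uniformly random frame. For a left slot $u = (b, i)$ and a right slot $v = (c, j)$, put
\[
	h(u, v) = \frac{p_{bc}\,n}{m}\; g\big((b, z(u)), (c, z(v))\big).
\]
Then $0 \leq h(u, v) \leq q/m$. For a slot $u$ of either kind, let $L(u)$ be the sum of $h$ over the pairs containing $u$. By \eqref{eq:marginal},
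\begin{equation} \label{eq:total}
	\E \sum_{u, v} h(u, v) = (1 + o(1))\frac{m}{n}\abs{g} \geq (\tau(\cH) - \kappa - o(1))m.
\end{equation}

\begin{claim}
Every slot $u$ satisfies $\E \max(L(u) - 1, 0) \leq \sqrt{q/m} + o(1)$.
\end{claim}

\begin{proof}
By symmetry, let $u = (b, i)$ be a left slot. Let $d(x) \leq 1$ be the sum of $g$ over the edges at $(b, x)$, and put $\sigma = \frac{1}{n}\sum_{x \in X} d(x)^2 \leq 1$. Applying \eqref{eq:marginal} with one, two and three prescribed slots, we find that
\begin{align*}
	\E\big[d(z(u))^2\big] &= \sigma + o(1),\\
	\E\big[L(u)\,d(z(u))\big] &= \sigma + o(1),\\
	\E\Big[\sum_{v \neq v'} h(u, v)h(u, v')\Big] &\leq \sigma + o(1),
\end{align*}
where the last sum is over ordered pairs. In the same way $\E L(u) \leq 1 + o(1)$, and so $\E\sum_v h(u, v)^2 \leq q/m + o(1)$. Together these give
\[
	\E\big[(L(u) - d(z(u)))^2\big] \leq \frac{q}{m} + o(1).
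\]
Since $d(z(u)) \leq 1$, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

Let $K_z$ be the set of slots $u$ such that the edge from $z$ to $z(u)$ is in $K$. If $h(u, v) > 0$, then $z(u)$, $z(v)$ and $z$ form a triangle of $G_0$ with no side in $K_0$, so $u$ or $v$ is in $K_z$. Therefore
\[
	\sum_{u, v} h(u, v) \leq \sum_{u \in K_z} L(u) \leq \abs{K_z} + \sum_{u} \max(L(u) - 1, 0),
\]
where the last sum is over all $m(\abs{V_2} + \abs{V_3})$ slots. The weight of $K$ is $\kappa + \frac{1}{m}\E\abs{K_z}$. By \eqref{eq:total}, the second claim and the choice of $m$, this is at least $\tau(\cH) - \frac{\varepsilon}{2} - o(1)$.

Thus, for large $n$, every cover of $G_0$ has weight at least $\tau(\cH) - \varepsilon$, and some fractional cover has weight at most $\tau^*(\cH) + \varepsilon$. Finally, apply Lemma~\ref{lem:blowup} with $r = qm\abs{Z}$ on $X \cup Y$ and $r = n^2$ on $Z$. The weights in that lemma are exactly our weights multiplied by $\lambda = qm^2\abs{Z}^2n^2$, and the theorem follows.
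\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Both inequalities hold with $c = \frac{3}{2}$, by Theorems~\ref{thm:lovasz} and~\ref{thm:HR}. Let $0 < c < \frac{3}{2}$, and let $G$ be given by Theorem~\ref{thm:lower}. Then $G$ violates the first inequality. Let $G_t$ be obtained by replacing every vertex of $G$ by $t$ copies. By Lemma~\ref{lem:blowup},
\[
	\tau(G_t) - c\,\nu(G_t) \geq t^2\big(\tau(G) - c\,\tau^*(G)\big).
\]
The right-hand side is a fixed positive multiple of $\abs{V(G_t)}^2$, so the second inequality fails as well.
\end{proof}

The constant $\frac{3}{2}$ is also an upper bound when one vertex class has just two elements. For this case Aharoni and Zerbib~\cite{AZ} obtained $\frac{5}{3}$.

\begin{prop}
If $\cT$ is a triangle system with $\abs{X} = 2$, then $\tau(\cT) \leq \frac{3}{2}\nu(\cT)$.
\end{prop}

\begin{proof}
Let $X = \{1, 2\}$. The union of a matching of $\cT_1$ and a matching of $\cT_2$ has at most $\nu(\cT)$ edges, since it yields a packing with one triangle for each edge. Let $Q_1$, $Q_1'$ and $Q_2$ be maximum matchings of $\cT_1$, $\cT_1 - Q_1$ and $\cT_2$. Lemma~\ref{lem:konig} with $D = \emptyset$ gives $\tau(\cT) \leq \abs{Q_1} + \abs{Q_2}$, and with $D = Q_1$ it gives
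\[
	\tau(\cT) \leq \abs{Q_1} + \abs{Q_1'} + \mu(\cT_2 - Q_1) \leq \abs{Q_1'} + \nu(\cT).
\]
Since $Q_1$ and $Q_1'$ are disjoint,
\[
	\abs{Q_1} + \abs{Q_1'} + \abs{Q_2} \leq \abs{Q_1 \cup Q_2} + \abs{Q_1' \cup Q_2} \leq 2\nu(\cT).
\]
Adding the two bounds on $\tau(\cT)$ now gives $2\tau(\cT) \leq 3\nu(\cT)$.
\end{proof}

We have not been able to close the gap between Theorems~\ref{thm:upper} and~\ref{thm:lower}, and we expect the lower bound to be the truth.

\begin{conj}
Every triangle system $\cT$ satisfies $\tau(\cT) \leq \frac{3}{2}\nu(\cT)$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{aharoni} R. Aharoni, Ryser's conjecture for tripartite 3-graphs, \emph{Combinatorica} 21 (2001), 1--4.

\bibitem{AH} R. Aharoni and P. Haxell, Hall's theorem for hypergraphs, \emph{J. Graph Theory} 35 (2000), 83--88.

\bibitem{AHK} R. Aharoni, R. Holzman and M. Krivelevich, On a theorem of Lov\'asz on covers in $r$-partite hypergraphs, \emph{Combinatorica} 16 (1996), 149--174.

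\bibitem{AZ} R. Aharoni and S. Zerbib, A generalization of Tuza's conjecture, \emph{J. Graph Theory} 94 (2020), 445--462.

\bibitem{ADB} N. Amarnani, A. De Burgos and W. Broughton, Packing and covering triangles in bilaterally-complete tripartite graphs, arXiv:2307.08824.

\bibitem{BK} J. D. Baron and J. Kahn, Tuza's conjecture is asymptotically tight for dense graphs, \emph{Combin. Probab. Comput.} 25 (2016), 645--667.

\bibitem{CG} L. Chahua and J. Guti\'errez, On Tuza's conjecture in dense graphs, arXiv:2405.11409.

\bibitem{haxell} P. Haxell, Packing and covering triangles in graphs, \emph{Discrete Math.} 195 (1999), 251--254.

\bibitem{HK} P. Haxell and Y. Kohayakawa, Packing and covering triangles in tripartite graphs, \emph{Graphs Combin.} 14 (1998), 1--10.

\bibitem{HR} P. Haxell and V. R\"odl, Integer and fractional packings in dense graphs, \emph{Combinatorica} 21 (2001), 13--38.

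\bibitem{lovasz} L. Lov\'asz, On minimax theorems of combinatorics (in Hungarian), \emph{Mat. Lapok} 26 (1975), 209--264.

\bibitem{szestopalow} M. Szestopalow, \emph{Matchings and Covers in Hypergraphs}, PhD thesis, University of Waterloo, 2016.

\bibitem{tuza} Zs. Tuza, A conjecture on triangles of graphs, \emph{Graphs Combin.} 6 (1990), 373--380.

\bibitem{eightthirds} A third of the way from 3 to 2: An improved upper bound for Tuza's conjecture, preprint (2026), arXiv:2612.12882.

\end{thebibliography}

\end{document}
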